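\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\interv}[2]{[#1..#2]}
\newcommand{\univ}{\mathsf{U}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Fus}{\mathsf{F}}
\newcommand{\forget}{\mathsf{forget}}
\newcommand{\rename}{\mathsf{rename}}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\hr}{\textsf{HR}}

\title{Iterated Fusion of Structures: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Grammars and context-free languages}
\keywords{Hyperedge replacement, Tree-width, Fusion}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
  Fusion glues two relational structures along an arbitrary non-empty
  matching, provided that matched elements have disjoint colors.
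  Bozga, Iosif and Zuleger proved that the closure under fusion of a
  context-free set of connected structures is context-free exactly
  when its tree-width is bounded, and that one can decide whether this
  is the case.

  We give a short proof of their theorem that needs no classification
  of colors. The fusions that join a single pair of elements always
  generate a context-free set $\bT$. A minimality argument shows that
  either the copies of some member of $\bT$ can be laid out in grids,
  or every structure of the closure belongs to $\bT$ or consists of
  two members of $\bT$ glued at two elements. Both parts of the
  theorem then follow from one grammar for $\bT$. As a by-product, if
  the closure has bounded tree-width, then its tree-width exceeds that
  of the given set by at most one.
\end{abstract}

\section{Introduction}

Grammars over the \emph{hyperedge replacement} (\hr) algebra are a
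standard finite description of infinite sets of graphs and relational
structures~\cite{CE12}. They glue structures only at a bounded number
of elements, which are named by constants. For this reason their
languages, the \emph{context-free} sets, have bounded
\emph{tree-width}. Properties written in \emph{monadic second-order
logic} (\mso) can be checked on such sets~\cite{Courcelle90}.

\emph{Fusion} is a more liberal way of gluing, motivated by separation
logic. It may identify any number of pairs of unnamed elements, as
long as the two elements of each pair have disjoint \emph{colors},
which are sets of unary relation symbols. Repeated fusion can build
arbitrarily large grids from copies of a single structure.
Nevertheless, Bozga, Iosif and Zuleger~\cite{BIZ25} proved the
following for every context-free set $\bS$ of connected structures
(Theorem~\ref{thm:main}):
\begin{enumerate}
\item The closure of $\bS$ under fusion has bounded tree-width if and
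  only if it is context-free, and in that case a grammar for it can be
  computed.
\item An algorithm decides whether the closure has bounded tree-width.
\end{enumerate}
Their proof sorts colors into three classes and structures into three
types, determines the fusions possible between these types, and
simulates each case, first on terms and then in a tree automaton.
Decidability is obtained separately, by a fixpoint computation on
multisets of colors. We prove the same theorem without these
constructions, from two facts about the set $\bT$ generated from $\bS$
by the fusions that join a \emph{single} pair.

\smallskip\noindent\emph{Two patches suffice.} Write a structure of
the closure as a union of as few members of $\bT$ as possible. If it
takes three of them, or two with three common elements, then partly
ungluing them gives a member of $\bT$ whose copies form grids. Hence,
if the tree-width is bounded, all that is needed beyond $\bT$ is one
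final fusion of two pairs.

\smallskip\noindent\emph{One grammar suffices.} The set $\bT$ is
always context-free, whatever the tree-width of the full closure. Its
grammar describes the closure in the bounded case, after two elements
are marked. It also tells which case holds, after four elements are
marked.

\smallskip\noindent Apart from textbook facts on tree-width, we rely
only on classical results about tree automata
(Theorem~\ref{thm:trees}).

\paragraph*{Related Work}
The only earlier proof of the theorem that we know is the one
in~\cite{BIZ25}. Its classification of colors goes back to Bozga,
Bueri, Iosif and Zuleger~\cite{BBIZ23}. We keep three ideas
from~\cite{BIZ25}: building grids from a structure with four
connection points, restricting the decision procedure to single-pair
fusions, and attaching a structure at a leaf of a term. That paper
also shows, through its classification, that no fusion joins more than
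two pairs in the bounded case.

Our other tools are standard. Defining the value of a term by \mso{}
formul{\ae} over the term is a technique of Courcelle and
Engelfriet~\cite{CE12}. The grammar for $\bT$ adapts the closure of
\hr{} languages under iterated substitution~\cite{Habel92}. The
tree-width estimate in Lemma~\ref{lem:grid} is the usual one for line
graphs, see~\cite{HW18}. What we contribute is the minimality argument
of Lemma~\ref{lem:two}, the resulting description of the closure, and
the derivation of the whole theorem from a grammar for $\bT$.

\section{Definitions}

We work in the setting of~\cite{BIZ25} and write $\interv{1}{n}$ for
$\set{1,\ldots,n}$.

\subsection{Relational Structures and Fusion}

Fix a finite alphabet of relation symbols of positive arities, a set
$\mathfrak{C}$ of unary symbols from this alphabet, and infinitely
many constants. For a finite set $\mathcal{C}$ of constants, a
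\emph{$\mathcal{C}$-structure} $A$, or structure of \emph{sort}
$\mathcal{C}$, consists of a finite universe $\univ_A$, a relation on
$\univ_A$ for each relation symbol, and an element \emph{named} by
each constant in $\mathcal{C}$. All sets of structures are closed
under isomorphism.

A \emph{color} is a subset of $\mathfrak{C}$, and $\Gamma$ is the set
of colors. The color $\col_A(u)$ consists of the symbols of
$\mathfrak{C}$ that hold of $u$ in $A$. In particular,
$\col_A(u)=\emptyset$ if $u\notin\univ_A$. The \emph{union} $A\cup B$
of two $\emptyset$-structures, which may have elements in common, is
obtained by taking the union of the universes and of the corresponding
relations.

\begin{definition}
  Two $\emptyset$-structures $A$ and $B$ are \emph{compatible} if
  $\col_A(u)\cap\col_B(u)=\emptyset$ for all $u$. If, moreover, they
  share exactly $k\geq1$ elements, then $A\cup B$ is a \emph{fusion},
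  more precisely a \emph{$k$-fusion}, of $A$ and $B$. For a set $\bS$
  of $\emptyset$-structures, $\Fus^*(\bS)$ is its closure under all
  fusions, $\Fus_1^*(\bS)$ is its closure under $1$-fusions, and
  $\Fus_2(\bS)$ is the set of $2$-fusions of two members of $\bS$.
\end{definition}

In~\cite{BIZ25}, a fusion is the quotient of two disjoint structures
by a non-empty matching whose pairs have disjoint colors. The two
definitions agree up to isomorphism: rename each matched element of
the second structure to its partner. Since
$\col_{A\cup B}(u)=\col_A(u)\cup\col_B(u)$, we have:
\begin{equation}\label{eq:compat}
  A\cup B \text{ is compatible with } C
  \iff A \text{ and } B \text{ are both compatible with } C.
\end{equation}

The \emph{Gaifman graph} of $A$ has vertex set $\univ_A$, and an edge
between any two distinct elements that occur in a common tuple. A
\emph{tree decomposition} of a graph assigns a \emph{bag} of vertices
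to each node of a tree, so that every edge lies in a bag and the nodes
whose bags contain a given vertex form a non-empty subtree. The
\emph{tree-width} of the graph is the least $k$ for which this is
possible with bags of size at most $k+1$. The $m\times m$ grid has
tree-width $m$, for $m\geq2$~\cite{Bodlaender98}. Connectivity and
tree-width of a structure refer to its Gaifman graph, and $\tw(\bS)$
is the supremum of the tree-widths of the members of $\bS$.

\subsection{The Algebra of Hyperedge Replacement}

\emph{Terms} are built from the following symbols, and the
\emph{value} of a term is a structure.
\begin{itemize}
\item An \emph{atom} $\mathsf{r}(\mathcal{C}_1,\ldots,\mathcal{C}_n)$
  is given by a relation symbol $\mathsf{r}$ of arity $n$ and finite
  sets of constants that are pairwise equal or disjoint. Its value
  consists of one $\mathsf{r}$-tuple $(u_1,\ldots,u_n)$, where
  $u_i=u_j$ iff $\mathcal{C}_i=\mathcal{C}_j$, and the constants in
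  $\mathcal{C}_i$ name $u_i$.
\item The \emph{composition} $\oplus$ takes the disjoint union of two
  structures and then joins the elements named by the same constant.
\item $\rename_\alpha$ replaces each name $c$ by $\alpha(c)$, for a
  map $\alpha$ that moves finitely many constants.\footnote{Elements
  that receive the same name are joined. The renamings that we
  introduce are transpositions.}
\item $\forget_{\mathcal{C}}$ removes the names in the finite set
  $\mathcal{C}$ and keeps the elements.
\end{itemize}
In~\cite{BIZ25}, symbols are also indexed by the sorts of their
arguments. We drop these indices. Over a finite signature, a tree
automaton computes the sort of every subterm, so they can always be
restored.

\subsection{Grammars and Context-Free Sets}

A \emph{grammar} over a finite signature has a start nonterminal and
finitely many rules $X\to t$, where $X$ is a nonterminal and $t$ is a
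term that may have nonterminals as leaves. A nonterminal
\emph{generates} the nonterminal-free terms derivable from it. We also
say that it generates their values.

\begin{theorem}[\cite{TW68,Doner70}, see also \cite{TATA}]\label{thm:trees}
  For a set of terms over a finite signature, it is equivalent to be
  recognised by a tree automaton, to be generated by a grammar, and to
  be defined by an \mso{} sentence over terms viewed as labeled trees.
  The translations are effective, and emptiness is decidable.
\end{theorem}

A set of structures is \emph{context-free} if it is the set of values
of such a set of \hr{} terms. It is \emph{effectively} context-free if
a grammar for it can be computed from the data at hand. Context-free
sets have bounded tree-width~\cite{CE12}. They are effectively closed
under finite unions and under the \hr{} operations, as one sees by
adding rules for a new start nonterminal. A constant is \emph{fresh}
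for a grammar if no symbol of the grammar mentions or moves it.

\section{The Fusion Closure of a Context-Free Set}

The theorem to be proved is the following, with $\bS$ given by a
grammar or a tree automaton.

\begin{theorem}[Bozga, Iosif and Zuleger~\cite{BIZ25}]\label{thm:main}
  For every context-free set $\bS$ of connected
  $\emptyset$-structures:
  \begin{enumerate}
  \item\label{it:cf} the tree-width of $\Fus^*(\bS)$ is bounded if and
    only if $\Fus^*(\bS)$ is context-free, and in that case a grammar
    for $\Fus^*(\bS)$ can be computed;
  \item\label{it:dec} one can decide whether the tree-width of
    $\Fus^*(\bS)$ is bounded.
  \end{enumerate}
\end{theorem}

Throughout this section, $\bS$ is a set of connected
$\emptyset$-structures and $\bT=\Fus_1^*(\bS)$. The members of $\bT$
are connected as well. There will be only one obstruction to bounded
tree-width:

\begin{definition}
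  A \emph{tile} is a structure $A$ with four distinct elements
  $e,w,n,s$ such that $\col_A(e)\cap\col_A(w)=\emptyset$ and
  $\col_A(n)\cap\col_A(s)=\emptyset$.
\end{definition}

We shall prove that, for context-free $\bS$, each of the following
conditions implies the next. Since (\ref{D}) implies (\ref{A}), they
are all equivalent.
\begin{align}
  & \Fus^*(\bS) \text{ has bounded tree-width} \tag{A}\label{A} \\
  & \bT \text{ contains no tile} \tag{B}\label{B} \\
  & \Fus^*(\bS) = \bT\cup\Fus_2(\bT) \tag{C}\label{C} \\
  & \Fus^*(\bS) \text{ is context-free} \tag{D}\label{D}
\end{align}
The first two implications (Sections~\ref{sec:patch}
and~\ref{sec:two}) do not involve grammars. The third one and the
decidability of (\ref{B}) follow from a grammar for $\bT$
(Sections~\ref{sec:labels} and~\ref{sec:grammar}).

\begin{example}\label{ex:edge}
  Let $\bS$ consist of one edge, with ends colored $\set{a}$ and
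  $\set{b}$. Then $\bT$ consists of paths whose inner elements are
  colored $\set{a,b}$, so it contains no tile. The rest of the closure
  consists of cycles, each made of two paths. Now let $\bS$ consist of
  one ternary tuple, colored $\set{a},\set{b},\set{c}$. Joining the
  $a$-element of one copy with the $b$-element of another leaves four
  elements colored $\set{b},\set{c},\set{a},\set{c}$, hence gives a
  tile.
\end{example}

\subsection{Patchworks and Grids}\label{sec:patch}

We begin with a description of the closure in which the order of the
fusions plays no role.

\begin{definition}
  A \emph{patchwork} is a finite non-empty family $(A_i)_{i\in I}$ of
  members of $\bT$, called \emph{patches}, such that $A_i$ and $A_j$
  are compatible for all $i\neq j$ and the \emph{overlap graph} is
  connected. This graph has vertex set $I$, and distinct $i,j$ are
  adjacent iff $A_i$ and $A_j$ share an element.
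\end{definition}

\begin{lemma}\label{lem:patch}
  $\Fus^*(\bS)$ is the set of unions of patchworks.
\end{lemma}
\begin{proof}
  List the patches of a patchwork so that each one after the first
  overlaps an earlier one. By (\ref{eq:compat}), adding a patch to the
  union of the earlier ones is a fusion. As
  $\bT\subseteq\Fus^*(\bS)$, the whole union belongs to $\Fus^*(\bS)$.

  Conversely, each member of $\bS$ is a patchwork by itself. If the
  unions of two patchworks overlap and are compatible, then the two
  families together form a patchwork, by (\ref{eq:compat}). So the set
  of unions of patchworks contains $\bS$ and is closed under fusion.
\end{proof}

\begin{lemma}\label{lem:grid}
  (\ref{A}) implies (\ref{B}).
\end{lemma}
\begin{proof}
  Suppose that $A\in\bT$ is a tile and let $m\geq2$. Take copies
  $A_{i,j}$ of $A$, for $i,j\in\interv{1}{m}$, that are disjoint
  except for the equalities
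  \[
    e_{i,j}=w_{i+1,j}\quad(i<m), \qquad\qquad
    n_{i,j}=s_{i,j+1}\quad(j<m).
  \]
  Each element lies in at most two copies, because $e,w,n,s$ are
  distinct. The copies form a patchwork whose overlap graph is the
  $m\times m$ grid. By Lemma~\ref{lem:patch}, their union belongs to
  $\Fus^*(\bS)$.

  Take a tree decomposition of this union with bags of size at most
  $k+1$, and replace each bag by the set of pairs $(i,j)$ such that
  $A_{i,j}$ meets it. The nodes that now contain $(i,j)$ form a
  subtree, because $A_{i,j}$ is connected. Adjacent grid vertices
  occur in a common bag, because their copies share an element. We
  have thus decomposed the grid with bags of size at most $2k+2$,
  whence $m\leq2k+1$. As $m$ is arbitrary, (\ref{A}) fails.
\end{proof}

\subsection{Two Patches Suffice}\label{sec:two}

The next lemma is the heart of the proof. A copy of a structure is
\emph{pinned at} an element $x$ if it keeps $x$ and replaces every
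other element $u$ by a new element $u'$, used nowhere else.

\begin{lemma}\label{lem:two}
  (\ref{B}) implies (\ref{C}).
\end{lemma}
\begin{proof}
  The inclusion $\supseteq$ is clear. Let $A\in\Fus^*(\bS)$. Using
  Lemma~\ref{lem:patch}, choose a patchwork with union $A$ that has as
  few patches as possible.

  \smallskip\noindent\emph{No two patches share exactly one element.}
  Otherwise their union belongs to $\bT$. Replacing the two by their
  union gives a smaller patchwork, by (\ref{eq:compat}).

  \smallskip\noindent\emph{No two patches share three elements.}
  Suppose that $A_0$ and $A_1$ share distinct elements $x,y,z$, and
  let $A_1'$ be a copy of $A_1$ pinned at $x$. Then
  $A_0\cup A_1'\in\bT$. In this structure, $y$ and $y'$ have the
  disjoint colors $\col_{A_0}(y)$ and $\col_{A_1}(y)$, and likewise
  for $z$ and $z'$. So it is a tile, contradicting (\ref{B}).

  \smallskip\noindent\emph{There are at most two patches.} Otherwise,
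  since the overlap graph is connected, some patch $A_0$ overlaps two
  others, $A_1$ and $A_2$. By the first two steps, $A_0$ shares
  exactly two elements $x_i,y_i$ with $A_i$, for $i=1,2$. Choose the
  notation so that $y_1\neq y_2$; any other coincidence between the
  two pairs is allowed. Let $A_i'$ be a copy of $A_i$ pinned at $x_i$,
  and let $y_i'$ be its copy of $y_i$. The structure
  \[
    B=(A_0\cup A_1')\cup A_2'
  \]
  results from two $1$-fusions, at $x_1$ and at $x_2$, so $B\in\bT$.
  The elements $y_1,y_1',y_2,y_2'$ are distinct. Since $y_i$ does not
  belong to $A_i'$, we have
  \[
    \col_B(y_i')=\col_{A_i}(y_i), \qquad
    \col_B(y_i)\subseteq\col_{A_0}(y_i)\cup\col_{A_{3-i}}(y_i).
  \]
  These two colors are disjoint, because $A_i$ is compatible with the
  other two patches. So $B$ is a tile, contradicting (\ref{B}).

  \smallskip\noindent Thus $A$ is a single patch, or the union of two
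  patches with exactly two common elements.
\end{proof}

\subsection{Labeling the Elements of a Term}\label{sec:labels}

To build grammars, we need to select elements of the value of a term
according to their colors. A \emph{site} of a term $t$ is a leaf of
$t$ together with an element of the atom at that leaf. The value of
$t$ is the disjoint union of its atoms with some sites identified.
Hence each site \emph{denotes} an element of the value, and each
element is denoted by at least one site.

The identifications are recorded by the \emph{link graph} of $t$. Its
vertices are the sites and the pairs $(\pi,c)$, where $\pi$ is a
position of $t$ and $c$ belongs to the sort of the subterm at $\pi$.
It has two kinds of edges:
\begin{itemize}
\item between a site at a leaf $\pi$ and $(\pi,c)$, if $c$ names that
  site in the atom;
\item between $(\pi,c)$ and $(\pi',c')$, if $\pi'$ is the parent of
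  $\pi$ and passes $c$ on as $c'$. Here $c'=\alpha(c)$ for
  $\rename_\alpha$, and $c'=c$ for $\oplus$ and for
  $\forget_{\mathcal{C}}$ with $c\notin\mathcal{C}$.
\end{itemize}
By induction on $t$, the elements of the value are the connected
components of the link graph, and $c$ names the component of
$(\mathrm{root},c)$. In particular, two sites denote the same element
iff they are connected.

Let $\Lambda$ be a finite set of labels. A \emph{labeled term} is a
term in which some sites, denoting pairwise distinct elements, carry a
label each. The labels are stored in the leaf symbols, so a finite
signature stays finite. The value of a labeled term is a pair
$(A,\ell)$, where $A$ is the value of the underlying term and
$\ell:\univ_A\rightharpoonup\Lambda$ is the induced partial map.

\begin{lemma}\label{lem:labels}
  Let $\bL$ be a context-free set of $\emptyset$-structures, and let
  $\varphi$ be a first-order sentence with atomic formul{\ae} $x=y$,
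  $\col(x)=\gamma$ and $\ell(x)=\lambda$, for $\gamma\in\Gamma$ and
  $\lambda\in\Lambda$. One can compute a grammar of labeled terms
  whose values are exactly the pairs $(A,\ell)\models\varphi$ with
  $A\in\bL$. Apart from the labels, it uses only the symbols of the
  grammar for $\bL$.
\end{lemma}
\begin{proof}
  Consider the labeled terms whose value satisfies $\varphi$ and whose
  underlying term is generated by the grammar for $\bL$. They have the
  required values, since we can choose one site for each element in
  the domain of $\ell$. By Theorem~\ref{thm:trees}, it is enough to
  define this set of labeled terms in \mso.

  The link graph has boundedly many vertices per position. They are
  determined by the symbols and the sorts, which a tree automaton
  computes, and its edges join equal or adjacent positions. A set of
  vertices is therefore coded by a tuple of sets of positions, and
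  connectivity is expressible in \mso. So we can express that two
  sites denote the same element. An element satisfies
  $\mathsf{r}\in\mathfrak{C}$ iff one of its sites lies in an
  $\mathsf{r}$-atom, and it has label $\lambda$ iff one of its sites
  does. Hence $\varphi$ translates into \mso, by quantifying over
  sites instead of elements. The requirement that labeled sites denote
  distinct elements is expressed in the same way. The condition on the
  underlying term is expressible by Theorem~\ref{thm:trees}.
\end{proof}

Let $d_1,\ldots,d_k$ be constants that are fresh for the grammar of
$\bL$. We write $\bL[\gamma_1,\ldots,\gamma_k]$ for the set of
structures obtained from a member of $\bL$ by letting $d_1,\ldots,d_k$
name distinct elements, of colors $\gamma_1,\ldots,\gamma_k$
respectively.

\begin{corollary}\label{cor:mark}
  $\bL[\gamma_1,\ldots,\gamma_k]$ is effectively context-free.
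\end{corollary}
\begin{proof}
  Apply Lemma~\ref{lem:labels} with $\Lambda=\interv{1}{k}$ and the
  sentence ``each $i$ labels exactly one element, and that element has
  color $\gamma_i$''. In every leaf symbol, turn the label $i$ into an
  additional name $d_i$ for its site. Since $d_i$ is fresh and occurs
  at a single leaf of each generated term, it causes no identification
  and survives up to the root.
\end{proof}

\subsection{Single-Pair Closures are Context-Free}\label{sec:grammar}

Seen from any one of its elements, a member of $\bT$ is a member of
$\bS$ from which smaller members of $\bT$ hang. Formally, a
\emph{grafting} onto $G$ is a union $G\cup\bigcup_{v\in V}B_v$, where
$V\subseteq\univ_G$, the structures $B_v$ are pairwise disjoint, and
$B_v$ shares exactly the element $v$ with $G$. Let $\bT_n$ be the set
of structures built from $n$ members of $\bS$ by $n-1$ applications of
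$1$-fusion, so that $\bT=\bigcup_{n\geq1}\bT_n$.

\begin{lemma}\label{lem:graft}
  Let $A\in\bT_n$ and $u\in\univ_A$. Then $A$ is a grafting
  $G\cup\bigcup_{v\in V}B_v$ such that $G\in\bS$ contains $u$, each
  $B_v$ is compatible with $G$, and $B_v\in\bT_{n_v}$ with
  $\sum_{v\in V}n_v=n-1$.
\end{lemma}
\begin{proof}
  We use induction on $n$. If $n=1$, take $V=\emptyset$. Otherwise $A$
  is a $1$-fusion of some $A_1\in\bT_{m}$ and $A_2\in\bT_{n-m}$ at an
  element $w$, and we may assume that $A_1$ contains $u$. Write
  $A_1=G\cup\bigcup_{v\in V}B_v$ by the induction hypothesis. If $w$
  lies in some $B_v$, replace $B_v$ by $B_v\cup A_2$. If not, then
  $w\in\univ_G\setminus V$, and we add $w$ to $V$ with $B_w=A_2$. In
  both cases we obtain a grafting, because $A_2$ meets $A_1$ only in
  $w$. The required compatibilities follow from (\ref{eq:compat}).
\end{proof}

\begin{lemma}\label{lem:T}
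  If $\bS$ is context-free, then $\bT$ is effectively context-free.
\end{lemma}
\begin{proof}
  We turn Lemma~\ref{lem:graft} into rules. Let $p,q_1,q_2,\ldots$ be
  fresh constants, and write $(A,u)$ for the structure $A$ in which
  $p$ names $u$. The grammar will have a nonterminal $P_\gamma$ for
  each color $\gamma$, such that
  \begin{equation}\label{eq:P}
    P_\gamma \text{ generates } (A,u)
    \iff A\in\bT \text{ and } \col_A(u)=\gamma.
  \end{equation}

  \noindent\emph{The rules.} For each $\gamma$, apply
  Lemma~\ref{lem:labels} to $\bS$, with
  $\Lambda=\Gamma\uplus\set{\bullet}$ and the sentence ``exactly one
  element has label $\bullet$, that element has color $\gamma$, and
  every element with a label $\delta\in\Gamma$ has a color disjoint
  from $\delta$''. Call the start nonterminal $Q_\gamma$, and keep the
  nonterminals of these grammars apart. In their rules, replace each
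  leaf symbol by
  \[
    \forget_{\set{q_1,\ldots,q_k}}\big(a
      \oplus\rename_{p\leftrightarrow q_1}(P_{\delta_1})\oplus\cdots
      \oplus\rename_{p\leftrightarrow q_k}(P_{\delta_k})\big).
  \]
  Here $s_1,\ldots,s_k$ (possibly $k=0$) are the sites of the leaf
  that are labeled by colors, and $\delta_1,\ldots,\delta_k$ are their
  labels. The atom $a$ is that of the leaf, with the additional name
  $q_i$ for $s_i$, and the additional name $p$ for the site labeled
  $\bullet$ if the leaf has one. Finally, take a start nonterminal $Z$
  and add the following rules, for all colors $\gamma$ and $\delta$
  with $\gamma\cap\delta=\emptyset$:
  \[
    Z\to\forget_{\set{p}}(P_\gamma), \qquad
    P_\gamma\to Q_\gamma, \qquad
    P_{\gamma\cup\delta}\to Q_\gamma\oplus P_\delta.
  \]

  \noindent\emph{What they generate.} By induction, every term derived
  from some $P_\gamma$ or $Q_\gamma$ has sort $\set{p}$. So, in the
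  link graph, a subterm derived from $P_{\delta_i}$ is attached to the
  site $s_i$ through its only named element, and to nothing else.
  Consequently, $Q_\gamma$ chooses some $G\in\bS$ and an element $u$
  of color $\gamma$, and grafts one structure at each element labeled
  by a color. The last rule allows a graft at $u$ as well. In other
  words, a derivation from $P_\gamma$ amounts to choosing $G\in\bS$,
  $u\in\univ_G$, $V\subseteq\univ_G$ and, for each $v\in V$, a
  derivation of some $(B_v,v)$ from some $P_{\delta_v}$, such that
  \[
    \delta_v\cap\col_G(v)=\emptyset \text{ for all } v\in V,
    \qquad \gamma=\col_G(u)\cup\delta_u,
  \]
  where $\delta_u=\emptyset$ if $u\notin V$. Its value is $(A,u)$,
  where $A$ is the grafting $G\cup\bigcup_{v\in V}B_v$.

  \smallskip\noindent\emph{Proof of (\ref{eq:P}).} For
  ``$\Rightarrow$'', use induction on the derivation. It gives
  $B_v\in\bT$ and $\col_{B_v}(v)=\delta_v$. Thus the $B_v$ can be
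  added to $G$ one by one using $1$-fusions, and $\col_A(u)=\gamma$.
  For ``$\Leftarrow$'', let $A\in\bT_n$ and use induction on $n$. Take
  the grafting from Lemma~\ref{lem:graft} and put
  $\delta_v=\col_{B_v}(v)$. The displayed conditions hold, and
  $P_{\delta_v}$ generates $(B_v,v)$ because $n_v<n$.

  Values of terms are non-empty, so every member of $\bT$ has an
  element. By (\ref{eq:P}), $Z$ generates exactly $\bT$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} By
Lemma~\ref{lem:T} and Corollary~\ref{cor:mark}, the set $\bT$ and all
sets $\bT[\gamma_1,\ldots,\gamma_k]$ are effectively context-free.
Below, $(\gamma_1,\delta_1,\gamma_2,\delta_2)$ ranges over the
finitely many quadruples of colors with
$\gamma_1\cap\delta_1=\gamma_2\cap\delta_2=\emptyset$.

(\ref{it:cf}) The set $\Fus_2(\bT)$ is the union of the sets
\[
  \forget_{\set{d_1,d_2}}\big(\bT[\gamma_1,\gamma_2]\oplus
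  \bT[\delta_1,\delta_2]\big).
\]
So $\bT\cup\Fus_2(\bT)$ is effectively context-free, and (\ref{C})
implies (\ref{D}) with a computable grammar. Moreover, (\ref{D})
implies (\ref{A}), as context-free sets have bounded tree-width.
Together with Lemmas~\ref{lem:grid} and~\ref{lem:two}, this makes the
four conditions equivalent.

(\ref{it:dec}) Condition (\ref{B}) says that all the sets
$\bT[\gamma_1,\delta_1,\gamma_2,\delta_2]$ are empty. This is
decidable by Theorem~\ref{thm:trees}. \qed

\medskip
Lemmas~\ref{lem:grid} and~\ref{lem:two} also improve the bound
$\tw(\bS)+2\cdot\mathrm{card}(\Gamma)$ given in~\cite{BIZ25}. The
cycles of Example~\ref{ex:edge} show that the new bound can be
attained.

\begin{corollary}
  If $\bS$ is any set of connected $\emptyset$-structures such that
  $\Fus^*(\bS)$ has bounded tree-width, then
  $\tw(\Fus^*(\bS))\leq\tw(\bS)+1$.
\end{corollary}
\begin{proof}
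  When two graphs are glued at one vertex, the result has the larger
  of their tree-widths. Hence $\tw(\bT)=\tw(\bS)$. By (\ref{C}), it
  remains to consider a $2$-fusion of members of $\bT$. Deleting one
  of the two shared elements from its Gaifman graph leaves two graphs
  of tree-width at most $\tw(\bS)$, glued at one vertex. Decompose
  this graph and add the deleted element to every bag.
\end{proof}

\section{Conclusions and Future Work}

For a set of connected structures, the closure under fusion is
governed by the closure $\bT$ under single-pair fusions. If $\bT$
contains a tile, the tree-width is unbounded. Otherwise, one more
fusion, at two elements, produces everything else. Since $\bT$
inherits context-freeness from the given set, this yields both the
grammar and the decision procedure of~\cite{BIZ25}.

We have not tried to optimise the size of the grammar, and we leave
open the exact complexity of the decision problem. Connectivity is
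used only in Lemma~\ref{lem:grid}, so this is the step to reconsider
for sets of disconnected structures.

\end{document}
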